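\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Ndb}{\mathbb N}
\newcommand{\Nbar}{\overline{\mathbb N}}
\newcommand{\eps}{\epsilon}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\hF}{\tfrac12\mathfrak F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Semicontinuity and Jordan operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jordan operator algebra, JB*-algebra, Open projection, Semicontinuity, Noncommutative topology, Real positivity, Peak projection}
\subjclass[2020]{Primary 46L85, 47L30, 17C65; Secondary 46L05, 46L70}

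\begin{abstract}
Blecher and Neal proved Hay's theorem on open projections for Jordan operator algebras. We extend their theorem from projections to semicontinuous elements of the bidual, in the form of a Kat\v etov--Tong insertion theorem. This holds for closed Jordan subalgebras of arbitrary JB*-algebras, and for closed subspaces with an invariance property. We then determine how far the approximating nets can be made increasing. This is always possible for algebras of density at most $\aleph_1$, and it fails for a $2$-subhomogeneous $C^*$-algebra of density $\aleph_2$. In particular we settle a question going back to Akemann, Pedersen and Brown: the limits of increasing selfadjoint nets from a $C^*$-algebra need not form a norm closed set, and the least density of a counterexample is $\aleph_2$.
\end{abstract}
\maketitle

\section{Introduction}

In Akemann's noncommutative topology \cite{Ake} the open sets of a $C^*$-algebra $B$ are the \emph{open projections}, the projections in $B^{**}$ to which some increasing net in $B_+$ converges weak*. Akemann and Pedersen \cite{AP} supplied the matching semicontinuous functions. A selfadjoint $h\in B^{**}$ is (strongly) \emph{lower semicontinuous}, or \emph{lsc}, if it is lower semicontinuous as a function on the weak* compact set $Q(B)$ of positive functionals of norm at most $1$. It is \emph{usc} if $-h$ is lsc. The lsc projections are the open ones, and the usc projections are the compact ones. Brown \cite{Brown} proved the Kat\v etov--Tong theorem in this setting: if $k\le h$, with $k$ usc and $h$ lsc, then some element of $B$ lies between them. Such elements are even weak* dense in the order interval \cite[Theorem 2.2]{Brface}.

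Nonselfadjoint algebras are connected to this theory by Hay's theorem \cite{Hay,BHN}. If $A$ is a closed subalgebra of $B$ and $p\in A^\pp$ is an open projection, then $p$ is a weak* limit of elements $a=pap$ of $A$. By Read's theorem \cite{Read} one may also require $\|1-2a\|\le1$ (see too \cite{Bnpi}). The main result of Blecher and Neal \cite[Theorem 4.14]{BN} is that all this remains true for a \emph{Jordan operator algebra}, a closed subspace of $B$ containing the squares of its elements. Their proof rests on delicate proximinality results for hereditary subalgebras. For the surrounding theory see \cite{BW,BW2}, for real algebras see \cite{BT}, and for selfadjoint Jordan structures see \cite{FPP,Neal}.

We prove a common generalization of the theorems of Blecher--Neal and Brown. Since $A$ may contain no nonzero selfadjoint element, the positive cone has to be widened slightly. For $\tau>0$ write $x\preceq_\tau y$ if
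$$-\tau\re(y-x)\le\im(y-x)\le\tau\re(y-x).$$
Let $A$ be a closed Jordan subalgebra of any JB*-algebra, and let $k\le h$ in $A^\pp$ be respectively usc and lsc. We show that
$$\{a\in A:k\preceq_\tau a\preceq_\tau h\}\ \text{ is weak* dense in }\ \{\xi\in A^\pp:k\preceq_\tau\xi\preceq_\tau h\}$$
(Theorem \ref{insert}). Hay's theorem is the case $k=0$, $h=p$, and there we also get Read's estimate. In that case $A$ may be any closed subspace with $pAp\subset A^\pp$. The proof uses neither proximinality nor matrix norms.

The definition of an open projection asks for an \emph{increasing} net. So one would like every positive lsc $h\in A^\pp$ to be the limit of a net in $A$ which is positive and increasing for $\preceq_\tau$. For $C^*$-algebras this is an old problem. Akemann and Pedersen showed that the lsc elements form the norm closure of the set $(B_{\rm sa})^m$ of limits of increasing nets from $B_{\rm sa}$ (\cite{AP}, or \cite[Section 3.11]{P}). Brown asked whether every lsc element is such a limit, and whether the net can be taken positive when the element is positive. He proved both for separable $B$ \cite[Corollary 3.25]{Brown}. The first question also has a positive answer for unital $B$, and a partial one for $\sigma$-unital $B$ \cite{Brdir}. Bice \cite{Bice} carried its unital and separable cases over to preordered Banach spaces, and records the general $C^*$-algebra case as open. We know of no later solution.

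We find the exact range of densities for which such statements hold (the \emph{density} of a space is the least cardinality of a norm dense subset). The increasing net exists for every closed Jordan subalgebra of density at most $\aleph_1$ (Theorem \ref{mono}). On the other hand there are $C^*$-algebras $A\subset B$ of density $\aleph_2$ and an $h\in A^\pp$ which is the limit of an increasing net in $B_+$, but of no increasing net in $A_{\rm sa}$ (Theorem \ref{counter}). Thus both of Brown's questions have positive answers up to $\aleph_1$ and negative answers at $\aleph_2$. No axioms beyond ZFC are used.

The paper is arranged as follows. Section 2 contains the insertion theorem. In Section 3 we specialize it to projections, recovering the Blecher--Neal theorem and obtaining a peak projection theorem for operator spaces. Increasing nets are constructed in Section 4, and the counterexample is in Section 5.

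We end this section with notation and background. Throughout, $B$ is a JB*-algebra with product $\circ$. A reader interested only in operators may take $B$ to be a $C^*$-algebra, with $a\circ b=\frac12(ab+ba)$. \emph{Subspaces} and \emph{Jordan subalgebras} are norm closed, but need only be real-linear, so that $B_{\rm sa}$ is an example. We write $X^\pp$ for the weak* closure of a subspace $X$ in $B^{**}$. Semicontinuity is defined as above, and a projection is called \emph{open} if it is lsc. If $C$ is a JB*-subalgebra of $B$ then restriction $Q(B)\to Q(C)$ is a continuous surjection of compact Hausdorff spaces. Hence an element of $C^\pp$ is lsc for $C$ if and only if it is lsc for $B$.

Let $B^1$ be $B$ with a new identity $1$ adjoined, even if $B$ is unital. We compute in $M=(B^1)^{**}\supset B^{**}$, and scalars stand for multiples of $1$. Put $\hF=\{x\in M:\|1-2x\|\le1\}$, and
$$U_{a,b}x=(a\circ x)\circ b+(b\circ x)\circ a-(a\circ b)\circ x,\qquad U_a=U_{a,a}.$$
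In a $C^*$-algebra $U_ax=axa$. We use the following standard facts (see \cite{CR,HS}, and \cite{FR1,FR2} for (F2)).

\begin{itemize}
\item[(F1)] $M$ is a JB*-algebra, with weak* continuous involution and separately weak* continuous product, and its order is determined by $Q(B^1)$. So $A^\pp$ is a Jordan subalgebra if $A$ is. Selfadjoint elements have a continuous functional calculus, and $U_a$ is a positive map if $a=a^*$.
\item[(F2)] $\|U_{a,b}\|\le\|a\|\|b\|$, whence $\|U_a-U_b\|\le\|a-b\|\|a+b\|$. If $u$ is a projection, $x\in U_uM$ and $y\in U_{1-u}M$, then $\|x+y\|=\max\{\|x\|,\|y\|\}$.
\item[(F3)] $U_{U_ab}=U_aU_bU_a$. The closed subalgebra generated by $1$ and one other element is associative, and $U_{ab}=U_aU_b$ for $a,b$ in it. The derivative of inversion at $x$ is $-U_{x^{-1}}$.
\item[(F4)] If $\re d\ge0$ then $\|e^{-sd}\|\le1$ for $s\ge0$. So for $t>0$ the inverse $(d+t)^{-1}=\int_0^\infty e^{-s(d+t)}\,ds$ has norm at most $1/t$, and lies in the closed real algebra generated by $1$ and $d$.
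\end{itemize}

Finally, let $S_\tau=\{x\in M:\re((\tau\pm i)x)\ge0\}$, so that $x\preceq_\tau y$ means $y-x\in S_\tau$, and let $[k,h]_\tau=\{x\in M:k\preceq_\tau x\preceq_\tau h\}$. The $S_\tau$ are weak* closed convex cones which increase with $\tau$. They contain $M_+$, their elements have positive real part, and they are invariant under $U_a$ for $a=a^*$. Directly from the definition,
\begin{equation}\label{absorb}
y+2\|y\|/\tau\in S_\tau\qquad(y\in M,\ 0<\tau\le1).
\end{equation}
Writing $2w=(e+w)-(e-w)$ one also sees that
\begin{equation}\label{pm}
e\pm w\in S_\tau\quad\Longrightarrow\quad\pm\re w\le\re e\ \text{ and }\ \pm\im w\le\tau\re e .
\end{equation}

\section{A semicontinuous variant of Hay's theorem}

We alternate two steps. An exact solution in the bidual gives an approximate solution in the space, and an approximate solution lies near an exact solution in the bidual. This scheme is Brown's \cite[Section 3]{Brown}, as is the use of a factorization to remove the error (see also \cite[Lemma 2.1]{Brface}). The point here is that, for the cones $S_\tau$, neither step leaves the given subspace or its weak* closure.

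\begin{lemma}\label{approx}
Let $K\subset B$ be convex, let $\xi$ lie in its weak* closure, and let $b\in B^1$ and $\eps,\tau>0$. Then $\xi$ lies in the weak* closure of each of the following convex sets:
\begin{itemize}
\item[(1)] $\{x\in K:\|x-b\|\le\|\xi-b\|+\eps\}$;
\item[(2)] $\{x\in K:x\preceq_\tau h+b+\eps\}$, if $h$ is lsc and $\xi\preceq_\tau h+b$;
\item[(3)] $\{x\in K:k+b-\eps\preceq_\tau x\}$, if $k$ is usc and $k+b\preceq_\tau\xi$.
\end{itemize}
Consequently any finite number of such conditions may be imposed at once.
\end{lemma}

\begin{proof}
Let $\Phi\subset(B^1)^*$ be weak* compact and convex. Suppose that $F:M\times\Phi\to\Rdb$ is affine in each variable, weak* continuous in the first and lower semicontinuous in the second, and that $F(\xi,\cdot)\ge0$. If $V$ is a convex weak* open neighborhood of $\xi$, then $\xi$ is in the weak* closure of $K\cap V$. Kneser's minimax theorem \cite{Kn} applies to biaffine functions that are lower semicontinuous in a variable ranging over a compact convex set, and gives
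$$\sup_{x\in K\cap V}\ \min_{\varphi\in\Phi}F(x,\varphi)=\min_{\varphi\in\Phi}\ \sup_{x\in K\cap V}F(x,\varphi)\ge0 .$$
So for each $\delta>0$, $\xi$ is in the weak* closure of $\{x\in K:F(x,\cdot)\ge-\delta\}$.

For (1) let $\Phi$ be the unit ball, $F(x,\varphi)=\|\xi-b\|-\re\varphi(x-b)$, and $\delta=\eps$. For (2) let $\Phi=Q(B^1)$ and $\delta=\tau\eps$, and use
$$F(x,\varphi)=\tau\varphi(h)+\re\varphi\big((\tau\pm i)(b-x)\big),$$
first with one sign and then with the other. Item (3) is (2) for $-K$.
\end{proof}

\begin{lemma}\label{correct}
Let $k\le h$ in $M_{\rm sa}$ and $\eps,\tau>0$. Put $m=\frac12(h+k)$, $r=\frac12(h-k)$ and $c=r^{1/2}(r+\eps)^{-1/2}$. If $x\in[k-\eps,h+\eps]_\tau$, then $y=m+U_c(x-m)$ belongs to $[k,h]_\tau$, and
$$\|y-x\|\le\omega(\eps):=2(1+\tau)\sqrt{\eps(\|r\|+\eps)} .$$
\end{lemma}

\begin{proof}
Let $w=x-m$ and $e=r+\eps$. The hypothesis says that $e\pm w\in S_\tau$. Applying $U_c$ gives $r\pm U_cw\in S_\tau$, which says that $y\in[k,h]_\tau$. By \eqref{pm}, $W=U_{e^{-1/2}}w$ has norm at most $1+\tau$. Since $x-y=(U_{e^{1/2}}-U_{r^{1/2}})W$ and $\|e^{1/2}-r^{1/2}\|\le\sqrt\eps$, the estimate follows from (F2).
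\end{proof}

\begin{theorem}\label{insert}
Let $X$ be a subspace of a JB*-algebra $B$, and let $k\le h$ in $X^\pp$, with $k$ usc and $h$ lsc. Suppose that $X$ is a Jordan subalgebra, or merely that
\begin{equation}\label{inv}
U_{f(h-k)}X\subset X^\pp\quad\text{for all continuous }f:[0,\infty)\to\Rdb\text{ with }f(0)=0 .
\end{equation}
Then for every $\tau>0$ the set $X\cap[k,h]_\tau$ is weak* dense in $X^\pp\cap[k,h]_\tau$. If $k$ and $h$ are projections, the same holds with $[k,h]_\tau\cap\hF$ in place of $[k,h]_\tau$.
\end{theorem}

\begin{proof}
If $X$ is a Jordan subalgebra then $f(h-k)\in X^\pp$ by polynomial approximation, so \eqref{inv} holds. By weak* continuity, \eqref{inv} implies that $U_{f(h-k)}$ leaves $X^\pp$ invariant. Hence the element $y$ in Lemma \ref{correct} lies in $X^\pp$ whenever $x\in X$.

Let $\xi_0\in X^\pp\cap[k,h]_\tau$, let $V$ be a weak* neighborhood of $\xi_0$, and let $\eta>0$. Choose $\eps_n>0$ with $\sum_n(\omega(\eps_n)+\eps_n)<\eta$. We construct
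$$x_n\in X\cap[k-\eps_n,h+\eps_n]_\tau,\qquad n\ge1 .$$
Lemma \ref{approx}, applied to $\xi_0$, gives such an $x_1$ in $V$. Given $x_n$, Lemma \ref{correct} gives $\xi_n\in X^\pp\cap[k,h]_\tau$ with $\|\xi_n-x_n\|\le\omega(\eps_n)$. Lemma \ref{approx}, applied to $\xi_n$, then gives $x_{n+1}$ with $\|x_{n+1}-x_n\|\le\omega(\eps_n)+\eps_n$. The $x_n$ converge in norm to an element of $X\cap[k,h]_\tau$ within $\eta$ of $x_1$. As $V$ and $\eta$ are arbitrary, this proves the first assertion.

Now let $k,h$ be projections and $\xi_0\in\hF$. If $\xi_{n-1}\in\hF$, then by Lemma \ref{approx} (1) with $b=\frac12$ we may also require $\|1-2x_n\|\le1+2\eps_n$. Here $u=h-k$ is a projection, $U_c=(1+2\eps_n)^{-1}U_u$, and $U_um=\frac12U_u1$. Therefore
$$2\xi_n-1=\big(k-(1-h)\big)+(1+2\eps_n)^{-1}U_u(2x_n-1).$$
The two terms are contractions in $U_{1-u}M$ and $U_uM$ respectively, so $\xi_n\in\hF$ by (F2). Thus the extra requirement can be met at every step, and $\lim_nx_n\in\hF$.
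\end{proof}

\begin{corollary}\label{lscHay}
Let $A$ be a Jordan subalgebra of a JB*-algebra, and let $\tau>0$.
\begin{itemize}
\item[(1)] A positive $h\in A^\pp$ is lsc if and only if it is the weak* limit of a net $(a_\lambda)$ in $A$ with $0\preceq_\tau a_\lambda\preceq_\tau h$.
\item[(2)] If $k\le h$ in $A^\pp$ are respectively usc and lsc, then there is an $a\in A$ with $k\le\re a\le h$ and $\|\im a\|\le\tau\|h-k\|$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $h\in[k,h]_\tau$, Theorem \ref{insert} gives (2) and the forward implication in (1). Conversely, a net as in (1) exhibits $h$ as the supremum on $Q(B)$ of the continuous functions $\re a_\lambda$.
\end{proof}

\begin{remark}
(1) \ Spectral theory does not reduce these results to the case of projections. Let $\Nbar=\Ndb\cup\{\infty\}$ and $B=C(\Nbar,M_2)$, and let $P$ be the projection onto $\Cdb(1,1)$. The element with $h(n)=e_{11}+P$ for $n\in\Ndb$ and $h(\infty)=e_{11}$ is lsc. Its spectral projection for $(\frac12,\infty)$ is $e_{11}$ at $\infty$, and is a different fixed rank one projection on $\Ndb$. So it is not open.

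(2) \ One cannot use the usual order in place of $\preceq_\tau$. If $A$ is the disc algebra and $h=1_A-\chi_{\{1\}}$, then $h$ is an open projection in $A^\pp$, but $0$ is the only $a\in A$ with $0\le a\le h$.
\end{remark}

\section{Consequences for open and peak projections}

\begin{theorem}\label{Haysp}
Let $X$ be a subspace of a JB*-algebra $B$, let $p$ be a projection in $X^\pp$, and let $D=\{x\in X:U_px=x\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $p$ is open and $U_pX\subset X^\pp$;
\item[(ii)] $D^\pp=U_pX^\pp$.
\end{itemize}
If these hold then, for every $\tau>0$, $p$ is the weak* limit of a net in $D\cap\hF\cap S_\tau$.
\end{theorem}

\begin{proof}
Assume (i). A selfadjoint element lying between $-sp$ and $sp$ for a scalar $s$ is fixed by $U_p$. Applying this to real and imaginary parts gives $X\cap[0,p]_\tau\subset D$. So the last assertion is Theorem \ref{insert} with $k=0$ and $h=p$. If $\zeta\in U_pX^\pp$ has small norm then $\frac12\pm\zeta\in S_\tau$. Applying $U_p$, we get $\frac12p+\zeta\in X^\pp\cap[0,p]_\tau$, and this set lies in $D^\pp$ by Theorem \ref{insert}. Thus $U_pX^\pp\subset D^\pp$. The reverse inclusion is clear.

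Assume (ii). Then $U_pX\subset X^\pp$ and $p\in D^\pp$. So $p$ is the identity of $C^\pp$, where $C$ is the JB*-subalgebra $B\cap U_pB^{**}$. On $Q(C)$ this identity is the norm function, which is lower semicontinuous.
\end{proof}

For a Jordan subalgebra the inclusion in (i) is automatic. If moreover $B$ is a $C^*$-algebra we recover \cite[Theorem 4.14 and Corollary 4.16]{BN}. Similarly, Theorem \ref{insert} with $k$ a compact and $h$ an open projection gives the Urysohn lemma \cite[Theorem 7.6]{BN}. For operator spaces we obtain peak projections in the sense of \cite{Hay}:

\begin{corollary}
Let $X$ be a separable subspace of a unital $C^*$-algebra $B$ with $1_B\in X$. Let $q\in B^{**}$ be a projection such that $p=1_B-q$ is open and $pXp\subset X^\pp$. Then there is a contraction $a\in X$ such that $aq=q$, and $\varphi(a^*a)<1$ for every state $\varphi$ of $B$ with $\varphi(q)=0$.
\end{corollary}

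\begin{proof}
We have $p=p1_Bp\in X^\pp$, so Theorem \ref{Haysp} applies. Let $(x_n)$ be dense in $D\cap\hF$, and put $a=1_B-\sum_{n\ge1}2^{-n}x_n$. Then $aq=q$ and $\|1_B-2a\|\le1$, and the latter gives $a^*a\le\re a$. If $\varphi(p)=1$, then $\re\varphi(x_n)\ge0$ for all $n$, with strict inequality for some $n$. So $\varphi(a^*a)\le\re\varphi(a)<1$.
\end{proof}

\begin{remark}
The invariance in Theorem \ref{Haysp} (i) cannot be dropped. Nor can it be replaced by the conditions $(1-p)X\subset X^\pp$ or $(1-p)X(1-p)\subset X^\pp$ of \cite[Proposition 3.1]{Hay} and \cite[Proposition 4.1]{BN}. In $B=c_0(M_2)$ let $X$ consist of the sequences $(s_ne_{11}+(s_n-s_{n+1})e_{12})_n$ with $s\in c_0$. The constant sequence $p=e_{11}$ is an open projection in $X^\pp$ and $(1-p)X=0$, yet $D=0$.
\end{remark}

\section{Increasing nets}

Once $a\in A\cap[0,h]_\tau$ has been chosen, Theorem \ref{insert} cannot be used to continue above $a$, because $a$ need not be selfadjoint. We therefore need a form of Lemma \ref{correct} for intervals with nonselfadjoint ends. The one below widens the sector, so it cannot be iterated as in Section 2. Instead we shall use it once at each level of an inverse system.

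\begin{lemma}\label{split}
Let $0<\rho\le1$ and $t=\rho^2/16$. For $d,w\in M$ with
\begin{equation}\label{adm}
d\in S_t,\qquad\re d\le3,\qquad d+t\pm w\in S_t,
\end{equation}
put $g=d(d+t)^{-1}$ and $\Psi_\rho(d,w)=(1-\rho)U_gw$. Then:
\begin{itemize}
\item[(1)] $d\pm\Psi_\rho(d,w)\in S_\rho$;
\item[(2)] $\|\Psi_\rho(d,w)-w\|\le8\rho$;
\item[(3)] $\|\Psi_\rho(d,w)-\Psi_\rho(d',w')\|\le4\|w-w'\|+\frac{20}t\|d-d'\|$ if $(d',w')$ also satisfies \eqref{adm}.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{pm}, $\|w\|\le5$. Since $g=1-t(d+t)^{-1}$, (F4) gives $\|g\|\le2$. By (F3), (F4) and the mean value inequality on the convex set $S_t$, the map $d\mapsto g$ is $t^{-1}$-Lipschitz. Now (3) follows from (F2).

For (1) and (2) we may replace $d$ by $d+s$ and let $s\downarrow0$. So assume that $R=\re d$ is invertible, with $R+t\le4$. Put $a=R^{1/2}$, $b=(R+t)^{1/2}$, $v=ab^{-1}$, and
$$\alpha=U_{a^{-1}}d,\qquad\beta=U_{b^{-1}}(d+t),\qquad W=U_{b^{-1}}w,\qquad W_1=\re W .$$
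Both $\alpha$ and $\beta$ have real part $1$ and imaginary part of norm at most $t$. By functional calculus $\|\beta^{-1}\|\le1$ and $\|\beta^{-1}-1\|\le t$. Since $\beta\pm W\in S_t$, \eqref{pm} gives $\|W_1\|\le1$ and $\|W-W_1\|\le t$. By (F3) we have $U_d=U_aU_\alpha U_a$ and $U_{d+t}=U_bU_\beta U_b$, so that
$$U_gw=U_dU_{d+t}^{-1}w=U_aY,\qquad\text{where }Y=U_\alpha U_vU_{\beta^{-1}}W .$$
By (F2), $\|U_{\beta^{-1}}W-W_1\|\le3t$ and $\|U_\alpha-U_1\|\le t(2+t)$. As $\|v\|\le1$, it follows that
\begin{equation}\label{Yest}
\|Y-U_vW_1\|\le t(2+t)(1+t)+3t\le6t .
\end{equation}
Now $U_vW_1$ is a selfadjoint contraction. Hence $\alpha\pm(1-\rho)Y$ has real part at least $\rho-6t\ge\rho/2$, and imaginary part of norm at most $7t\le\rho^2/2$. So it lies in $S_\rho$, and applying $U_a$ gives (1).

Finally, $b-av=tb^{-1}$ has norm at most $\sqrt t$, and $\|b+av\|\le4$. Using \eqref{Yest},
\begin{align*}
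\|U_gw-w\|&\le\|U_a(Y-U_vW_1)\|+\|(U_{av}-U_b)W_1\|+\|U_b(W_1-W)\|\\
&\le24t+4\sqrt t+4t\le3\rho .
\end{align*}
Together with $\|w\|\le5$ this gives (2).
\end{proof}

Fix a Jordan subalgebra $A$ of $B$, an lsc element $h\in A^\pp$ with $0\le h\le1$, and $0<\tau\le1$. Let
$$\mathcal P=\{(b,\sigma)\in A\times(0,\tau]:0\preceq_\tau b\preceq_\sigma h\}.$$
Write $(b,\sigma)\prec(b',\sigma')$ if $b\preceq_\sigma b'$ and $\sigma'\le\sigma/2$. This relation is transitive. By a \emph{chain} we mean an infinite $\prec$-increasing sequence in $\mathcal P$, for example $(0,2^{-n}\tau)_n$. A chain \emph{dominates} a subset of $\mathcal P$ if each element of the subset precedes some term of the chain.

\begin{proposition}\label{extend}
Let $z\in B_{\rm sa}$ with $z\le h$, and let $\eta>0$. Every chain $(b_n,\sigma_n)_n$ is dominated by a chain $(c_n,\rho_n)_n$ with $\re c_1\ge z-\eta$.
\end{proposition}

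\begin{proof}
Choose $\rho_n>0$ recursively so that, with $t_n=\rho_n^2/16$,
\begin{equation}\label{rho}
\rho_1\le\min\{\tau,\eta/5\},\qquad\rho_{n+1}\le\frac{t_n^2}{32},\qquad\rho_{n+1}\prod_{j=1}^n\frac{11}{t_j}\le2^{-n}.
\end{equation}
Put $\delta_n=t_n/8$. Passing to a subsequence of the given chain, we may assume that $\sigma_n\le t_n$.

We first solve the problem approximately. By Lemma \ref{approx}, with $K=A$ and $\xi=h$, we can choose successively $x_n\in A$ with $\|x_n\|\le2$, such that $\re x_1\ge z-\rho_1$ and
\begin{equation}\label{xn}
b_n-\delta_n\preceq_{t_n}x_n\preceq_{t_n}h+\delta_n,\qquad x_n-2\delta_n\preceq_{t_n}x_{n+1}.
\end{equation}
Indeed $z\le h$ and $b_n\preceq_{t_n}h$, and when $x_{n+1}$ is chosen we already know that $x_n-\delta_n\preceq_{t_n}h$.

Next we set up the inverse system. Let $A^1=A+\Rdb1$, and
$$K_n=\{c\in A^1:b_n\preceq_{\rho_n}c,\ \|c-x_n\|\le4\rho_n\}.$$
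This set is closed, and contains $x_n+\delta_n$. For $c\in K_{n+1}$ put $d=c-b_n$ and $w=2x_n-b_n-c$. We check \eqref{adm} with $t=t_n$. We have $d=(c-b_{n+1})+(b_{n+1}-b_n)\in S_{t_n}$, since $\rho_{n+1},\sigma_n\le t_n$. Also $\re d\le\re c\le2+4\rho_{n+1}\le3$. Lastly,
\begin{align*}
d+t_n+w&=2(x_n-b_n+4\delta_n),\\
d+t_n-w&=2(c-x_{n+1}+2\delta_n)+2(x_{n+1}-x_n+2\delta_n).
\end{align*}
The bracket containing $c$ is in $S_{t_n}$ by \eqref{absorb}, because $8\rho_{n+1}/t_n\le2\delta_n$. The other two are in $S_{t_n}$ by \eqref{xn}. So we may define
$$F_n(c)=\tfrac12(b_n+c+\Psi),\qquad\text{where }\Psi=\Psi_{\rho_n}(d,w).$$
This lies in $A^1$ by (F4), and
$$F_n(c)-b_n=\tfrac12(d+\Psi),\qquad c-F_n(c)=\tfrac12(d-\Psi),\qquad F_n(c)-x_n=\tfrac12(\Psi-w).$$
By Lemma \ref{split}, $F_n$ maps $K_{n+1}$ into $K_n$ and satisfies $F_n(c)\preceq_{\rho_n}c$. Its Lipschitz constant is at most $\frac12(5+20/t_n)\le11/t_n$.

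For fixed $n$, the nonempty sets $F_nF_{n+1}\cdots F_N(K_{N+1})$ decrease as $N$ increases. By \eqref{rho} their diameters are at most $8\cdot2^{-N}$. So their closures meet in a single point $c_n\in K_n$, and $F_n(c_{n+1})=c_n$ by continuity. Thus $c_n\preceq_{\rho_n}c_N$ for $N>n$. Since $\|c_N-x_N\|\to0$, we get from \eqref{xn} that
$$h-c_n=\lim_N\big[(h+\delta_N-x_N)+(c_N-c_n)\big]\in S_{\rho_n}.$$
Also $0\preceq_\tau b_n\preceq_{\rho_n}c_n$. In particular $0\le\re c_n\le h$. The state of $B^1$ which annihilates $B$ vanishes at $h$, and hence at $\re c_n$. Therefore $c_n\in A$, and $(c_n,\rho_n)_n$ is a chain.

If $n>m$ and $\rho_n\le\sigma_m/2$, then $b_m\preceq_{\sigma_m}b_n\preceq_{\rho_n}c_n$ shows that $(b_m,\sigma_m)\prec(c_n,\rho_n)$. Finally $\re c_1\ge\re x_1-4\rho_1\ge z-\eta$.
\end{proof}

\begin{theorem}\label{mono}
Let $A$ be a Jordan subalgebra of a JB*-algebra $B$, and let $h\in A^\pp$ be positive and lsc. Suppose that either
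\begin{itemize}
\item[(a)] $A$ has density at most $\aleph_1$, or
\item[(b)] $h$ is the pointwise supremum on $Q(B)$ of a set $Z\subset B_{\rm sa}$ with $|Z|\le\aleph_1$.
\end{itemize}
Then for every $\tau>0$ there is a net $(a_\lambda)$ in $A$ with weak* limit $h$, such that
$$0\preceq_\tau a_\lambda\preceq_\tau a_\mu\preceq_\tau h\qquad(\lambda\le\mu).$$
If $A$ is separable, or $Z$ is countable, the net may be taken to be a sequence.
\end{theorem}

\begin{proof}
We may assume that $h\le1$ and $\tau\le1$. By Corollary \ref{lscHay}, (a) implies (b): take for $Z$ the real parts of a norm dense subset of $A\cap[0,h]_\tau$. This can be chosen countable if $A$ is separable.

Enumerate $Z\times\Ndb$ as $(z_\alpha,n_\alpha)_{\alpha<\kappa}$, where $\kappa=\omega$ if $Z$ is countable and $\kappa=\omega_1$ otherwise. We construct chains $C_\alpha$ such that $C_\alpha$ dominates $C_\beta$ for all $\beta<\alpha$, and has a term $(c,\rho)$ with $\re c\ge z_\alpha-1/n_\alpha$. For $\alpha=0$ apply Proposition \ref{extend} to any chain. For $\alpha>0$ the set $\bigcup_{\beta<\alpha}C_\beta$ is countable, and contains a strict upper bound for each of its finite subsets. So it contains a chain which dominates it, and we apply Proposition \ref{extend} to that chain.

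The set $\Lambda=\bigcup_{\alpha<\kappa}C_\alpha$ is directed, and has a cofinal chain if $\kappa=\omega$. For $\lambda=(c,\rho)\in\Lambda$ put $a_\lambda=c$. The stated inequalities hold by the definition of $\mathcal P$ and $\prec$. For $\varphi\in Q(B)$, the numbers $\re\varphi(a_\lambda)$ increase to $\varphi(h)$, and
$$|\im\varphi(a_\lambda)|\le\tau\re\varphi(h-a_\lambda)\to0 .$$
Since $Q(B)$ spans $B^*$, we have $a_\lambda\to h$ weak*.
\end{proof}

\begin{corollary}\label{aleph1}
Let $B$ be a $C^*$-algebra, or a JB*-algebra, of density at most $\aleph_1$. Every lsc $h\in B^{**}$ is the weak* limit of an increasing net in $B_{\rm sa}$, which may be taken in $B_+$ if $h\ge0$. In particular $(B_{\rm sa})^m$ is norm closed.
\end{corollary}

\begin{proof}
For $h\ge0$ this is Theorem \ref{mono} with $A=B_{\rm sa}$. In general it suffices to find $a\in B_{\rm sa}$ with $a\le h$, and to apply the positive case to $h-a$. Let $e$ be the identity of $B^{**}$. If $g\in B^{**}$ is lsc and $g\ge-\eps e$, then Lemma \ref{approx} with $\xi=-\eps e$ gives $x\in B_{\rm sa}$ with $\|x\|\le2\eps$ and $g-x\ge-\frac\eps2e$. Start with $g=h$, repeat with $g-x$ in place of $g$, and so on. The sum of the resulting elements $x$ is the required $a$. The last assertion holds because a uniform limit of lower semicontinuous functions is lower semicontinuous.
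\end{proof}

\section{An example of density $\aleph_2$}

For a projection $h$ in the bidual of a Jordan operator algebra, nets with increasing real parts exist in every density, by \cite[Theorem 4.14]{BN} and \cite[Proposition 4.6]{BW}. We show that for general $h$ the cardinal $\aleph_1$ in Theorem \ref{mono} and Corollary \ref{aleph1} is optimal.

The local ingredient is the familiar pair of projections in $C(\Nbar,M_2)$ which merge at infinity. For $l=1,2$ and $n\in\Ndb$, let $P_l(n)$ be the projection onto the span of
$$u_l(n)=\big(\cos\tfrac1n,\ (-1)^l\sin\tfrac1n\big),$$
and let $P_l(\infty)=e_{11}$. Define a discontinuous function $H\ge P_1,P_2$ by
$$H(n)=P_1(n)+P_2(n)\quad(n\in\Ndb),\qquad H(\infty)=e_{11}.$$

\begin{lemma}\label{local}
There is a $\theta\in(0,1)$ for which no $x,c_1,c_2\in C(\Nbar,M_2)$ satisfy
$$x(\infty)_{11}\ge\theta,\qquad0\le x\le c_l,\qquad\theta P_l\le c_l\le H\qquad(l=1,2).$$
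\end{lemma}

\begin{proof}
Let $T_n$ be the invertible matrix with columns $u_1(n),u_2(n)$. Then $P_l(n)=T_ne_{ll}T_n^*$ and $H(n)=T_nT_n^*$, and the first column of $T_n^*$ tends to $v=(1,1)$. Suppose that $x,c_1,c_2$ exist for a given $\theta$. The matrices $T_n^{-1}x(n)(T_n^*)^{-1}$ and $T_n^{-1}c_l(n)(T_n^*)^{-1}$ are positive contractions, so along a subsequence they converge, say to $Y$ and $C_l$. By continuity of $x$ and $c_l$ at $\infty$ we have $\langle Yv,v\rangle=x(\infty)_{11}$ and $\langle C_lv,v\rangle=c_l(\infty)_{11}$. Hence
$$\langle Yv,v\rangle\ge\theta,\qquad0\le Y\le C_l,\qquad\theta e_{ll}\le C_l\le I_2,\qquad\langle C_lv,v\rangle\le1 .$$
If this system had a solution for every $\theta<1$, then by compactness it would have one for $\theta=1$. In that case $C_1=e_{11}+se_{22}$ with $s\ge0$, and the last inequality forces $s=0$. Likewise $C_2=e_{22}$. So $Y=0$, contradicting the first inequality.
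\end{proof}

We place copies of this obstruction on an $\aleph_1\times\aleph_2$ grid. The counting argument which finds a bad point of the grid is the classical one of Sierpi\'nski and Kuratowski \cite{Kur}.

\begin{theorem}\label{counter}
There are a compact Hausdorff space $\Omega$, a $C^*$-subalgebra $A$ of $B=C(\Omega,M_2)$, and an element $h\in A^\pp$, such that:
\begin{itemize}
\item[(1)] $h$ is the weak* limit of an increasing net in $B_+$, so is positive and lsc;
\item[(2)] $h$ is not the weak* limit of any increasing net in $A_{\rm sa}$;
\item[(3)] $A$ and $B$ have density $\aleph_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ and $J$ be discrete sets of cardinality $\aleph_1$ and $\aleph_2$, with one-point compactifications $I^+=I\cup\{\infty\}$ and $J^+=J\cup\{\infty\}$. Let
$$\Omega=I^+\times J^+\times\{1,2\}\times\Nbar .$$
This space is scattered, so its Radon measures are atomic and $B^{**}=\ell^\infty(\Omega,M_2)$. For bounded nets, weak* convergence is pointwise convergence. For $f\in B^{**}$ write $f[i,j,l]$ for the function $n\mapsto f(i,j,l,n)$. Let $A$ consist of those $f\in B$ such that
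\begin{itemize}
\item for each $i\in I$ there is a scalar $\chi_i(f)$ with $f[i,\infty,l]=\chi_i(f)P_l$ for $l=1,2$;
\item $f[\infty,j,1]=f[\infty,j,2]$ for each $j\in J$;
\item $f[\infty,\infty,l]=0$ for $l=1,2$.
\end{itemize}
This is a $C^*$-subalgebra. Define
$$h[i,j,l]=\begin{cases}H,&j\in J,\\P_l,&i\in I,\ j=\infty,\\0,&i=j=\infty.\end{cases}$$

Let $H_{m,l}\in C(\Nbar,M_2)$ agree with $H$ for $n\le m$ and with $P_l$ elsewhere. For finite $F\subset I$ and $G\subset J$, and $m\in\Ndb$, put
$$f_{F,G,m}[i,j,l]=\begin{cases}H_{m,l},&j\in G,\\P_l,&i\in F,\ j\notin G,\\0,&\text{otherwise.}\end{cases}$$
Since $F$ and $G$ are clopen, these functions lie in $B_+$. They increase pointwise to $h$, which proves (1). If $H_{m,l}$ is replaced by $H_{m,1}$ in the first line, we get a bounded net in $A$ with the same pointwise limit. So $h\in A^\pp$.

Suppose that $(a_\lambda)$ is an increasing net in $A_{\rm sa}$ with limit $h$. We use repeatedly that a continuous map from $I^+$ or $J^+$ into a metric space equals its value at $\infty$ outside a countable set. Let $\theta$ be as in Lemma \ref{local}. Fix an index $\lambda_*$, and for each $i\in I$ choose $\lambda_i$ with $\chi_i(a_{\lambda_i})\ge\theta$. Each of the $\aleph_1$ conditions
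\begin{equation}\label{goodj}
a_{\lambda_*}[\infty,j,l]=0,\qquad a_{\lambda_i}[i,j,l]=\chi_i(a_{\lambda_i})P_l\qquad(i\in I,\ l=1,2)
\end{equation}
fails for only countably many $j\in J$. As $|J|=\aleph_2$, we may fix a $j\in J$ satisfying them all.

Since $h[\infty,j,1]=H$, there is a $\mu\ge\lambda_*$ such that
$$x=a_\mu[\infty,j,1]=a_\mu[\infty,j,2]$$
satisfies $x(\infty)_{11}\ge\theta$. By \eqref{goodj}, $x\ge0$. As $I$ is uncountable, there is an $i\in I$ with $a_\mu[i,j,l]=x$ for $l=1,2$. Take $\nu\ge\mu,\lambda_i$ and put $c_l=a_\nu[i,j,l]$. Then $x\le c_l\le H$, and $\theta P_l\le c_l$ by \eqref{goodj}. This contradicts Lemma \ref{local}, and proves (2).

Finally, $\Omega$ has weight $\aleph_2$, so $B$ has density $\aleph_2$. By (1), (2) and Corollary \ref{aleph1}, the density of $A$ is no smaller.
\end{proof}

\begin{corollary}
The least density of a $C^*$-algebra $A$ for which $(A_{\rm sa})^m$ is not norm closed is $\aleph_2$. This is also the least density of a $C^*$-algebra, or of a unital $C^*$-algebra, with a positive lsc element in its bidual which is not the limit of an increasing net of positive elements of the algebra.
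\end{corollary}

\begin{proof}
The lower bounds are Corollary \ref{aleph1}. The element $h$ of Theorem \ref{counter} is lsc for $A$, so by \cite{AP} it lies in the norm closure of $(A_{\rm sa})^m$. It does not lie in $(A_{\rm sa})^m$. For the unital case, $h$ is still lsc for the unitization of $A$, and any element $a$ of the unitization with $0\le a\le h$ belongs to $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ake} C. A. Akemann, \emph{Left ideal structure of $C^*$-algebras,} J. Funct. Anal. \textbf{6} (1970), 305--317.

\bibitem{AP} C. A. Akemann and G. K. Pedersen, \emph{Complications of semicontinuity in $C^*$-algebra theory,} Duke Math. J. \textbf{40} (1973), 785--795.

\bibitem{Bice} T. Bice, \emph{Semicontinuity in ordered Banach spaces,} arXiv:1604.03154.

\bibitem{Bnpi} D. P. Blecher, \emph{Noncommutative peak interpolation revisited,} Bull. London Math. Soc. \textbf{45} (2013), 1100--1106.

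\bibitem{BHN} D. P. Blecher, D. M. Hay and M. Neal, \emph{Hereditary subalgebras of operator algebras,} J. Operator Theory \textbf{59} (2008), 333--357.

\bibitem{BN} D. P. Blecher and M. Neal, \emph{Noncommutative topology and Jordan operator algebras,} Math. Nachr. \textbf{292} (2019); arXiv:1709.06710.

\bibitem{BT} D. P. Blecher and W. Tepsan, \emph{Real operator algebras and real positive maps,} Integral Equations Operator Theory \textbf{93} (2021).

\bibitem{BW} D. P. Blecher and Z. Wang, \emph{Jordan operator algebras: basic theory,} Math. Nachr. \textbf{291} (2018); arXiv:1705.00245.

\bibitem{BW2} D. P. Blecher and Z. Wang, \emph{Jordan operator algebras revisited,} arXiv:1812.09995.

\bibitem{Brown} L. G. Brown, \emph{Semicontinuity and multipliers of $C^*$-algebras,} Canad. J. Math. \textbf{40} (1988), 865--988.

\bibitem{Brdir} L. G. Brown, \emph{Some directed subsets of $C^*$-algebras and semicontinuity theory,} arXiv:1404.1383.

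\bibitem{Brface} L. G. Brown, \emph{Semicontinuity and closed faces of $C^*$-algebras,} Adv. Oper. Theory \textbf{3} (2018), 17--41; arXiv:1312.3624.

\bibitem{CR} M. Cabrera Garc\'{\i}a and \'A. Rodr\'{\i}guez Palacios, \emph{Non-associative normed algebras, Vol. 1,} Cambridge University Press, 2014.

\bibitem{FPP} F. J. Fern\'andez-Polo and A. M. Peralta, \emph{Non-commutative generalisations of Urysohn's lemma and hereditary inner ideals,} J. Funct. Anal. \textbf{259} (2010), 343--358.

\bibitem{FR1} Y. Friedman and B. Russo, \emph{Structure of the predual of a JBW*-triple,} J. Reine Angew. Math. \textbf{356} (1985), 67--89.

\bibitem{FR2} Y. Friedman and B. Russo, \emph{The Gelfand--Naimark theorem for JB*-triples,} Duke Math. J. \textbf{53} (1986), 139--148.

\bibitem{HS} H. Hanche-Olsen and E. St{\o}rmer, \emph{Jordan operator algebras,} Pitman, Boston, 1984.

\bibitem{Hay} D. M. Hay, \emph{Closed projections and peak interpolation for operator algebras,} Integral Equations Operator Theory \textbf{57} (2007), 491--512.

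\bibitem{Kn} H. Kneser, \emph{Sur un th\'eor\`eme fondamental de la th\'eorie des jeux,} C. R. Acad. Sci. Paris \textbf{234} (1952), 2418--2420.

\bibitem{Kur} C. Kuratowski, \emph{Sur une caract\'erisation des alephs,} Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{Neal} M. Neal, \emph{Inner ideals and facial structure of the quasi-state space of a JB-algebra,} J. Funct. Anal. \textbf{173} (2000), 284--307.

\bibitem{P} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups,} Academic Press, London, 1979.

\bibitem{Read} C. J. Read, \emph{On the quest for positivity in operator algebras,} J. Math. Anal. Appl. \textbf{381} (2011), 202--214.

\end{thebibliography}
\end{document}
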